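\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics and thresholds for even-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph even-degenerate if successive deletions of even-degree vertices can bring it down to at most one edge. Chao, Dong and Xu proved that for constant $p\in(0,1)$, the random graph $G(n,p)$ fails to be even-degenerate with probability at most $\exp(-n^{1/2-o(1)})$, and asked for the true asymptotics. We determine this probability up to a factor $1+o(1)$, for every constant $p$ and also for $p\to0$ down to the threshold. We also show that even-degeneracy has sharp thresholds at $p=(\log n+\log\log n)/(2n)$ and $p=1-1/n$, and we find the limiting probability in both critical windows.
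\end{abstract}

\maketitle

\section{Introduction}

An $n$-vertex graph $G$ is \emph{even-degenerate} if its vertices can be listed as $v_1,\dots,v_n$ so that each of $v_1,\dots,v_{n-2}$ has an even number of neighbors later in the list. Equivalently, by repeatedly deleting a vertex whose current degree is even, one can reach a graph with at most one edge. These deletions preserve the parity of $e(G)$, so an edge survives exactly when $e(G)$ is odd.

The notion grew out of work on graph codes \cite{Alon}. In that context Versteegen \cite{Ver} introduced \emph{even-decomposable} graphs, which can be emptied by repeatedly deleting an independent set that meets an even number of the remaining edges. Every even-degenerate graph with $e(G)$ even is of this kind. Janzer and Yip \cite{JY} showed that $G(n,p)$, conditioned on having an even number of edges, ceases to be even-decomposable at $p=1-\Theta(1/n)$. Answering a question of Alon, they also proved the following.

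\begin{theorem}[{\cite[Theorem 1.13]{JY}}]
The probability that $G(n,1/2)$ is not even-degenerate is $e^{-\Theta(n)}$.
\end{theorem}

Janzer and Yip asked what happens for other values of $p$. The best result we know of is due to Chao, Dong and Xu.

\begin{theorem}[{\cite[Theorem 1.3]{CDX}}]
Fix $p\in(0,1)$ and $\alpha>0$. The probability that $G(n,p)$ is not even-degenerate is $e^{-\Omega(n^{1/2-\alpha})}$.
\end{theorem}

They noted a lower bound of $e^{-O(n)}$ and left the correct asymptotics open. Lower bounds come from the following obstructions, each of which rules out even-degeneracy when $n\ge4$.
\begin{itemize}
\item[(O1)] Every degree is odd.
\item[(O2)] One vertex is isolated and every other degree is odd.
\item[(O3)] $G$ has an isolated edge and $e(G)$ is even.
\end{itemize}
The first two appear in \cite{JY}. In the third, the isolated edge can never be touched, and the rest of the graph always keeps an odd number of edges. Our main result says that these obstructions account for almost all of the failure probability.

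\begin{theorem}\label{thm:main}
Fix $\eps>0$. Suppose that $p=p(n)\le1-\eps$ and $2np-\log n-\log\log n\to\infty$, and put $q=1-p$. Then
\[
\PP[G(n,p)\text{ is not even-degenerate}]=(1+o(1))\cdot
\begin{cases}
\frac14n^2pq^{2n-4}+2^{1-n}&\text{if $n$ is even},\\[2pt]
\frac14n^2pq^{2n-4}+nq^{n-1}2^{2-n}&\text{if $n$ is odd}.
\end{cases}
\]
Conditioned on not being even-degenerate, $G(n,p)$ satisfies one of \textup{(O1)--(O3)} with high probability.
\end{theorem}

In particular, the probability is $e^{-\Theta(n)}$ for every constant $p$. Isolated edges are the dominant obstruction for $p\le1-1/\sqrt2$ when $n$ is even, and for $p\le1/2$ when $n$ is odd. The result is also new for $p=1/2$, where the probability is asymptotic to $2^{1-n}$ for even $n$ and to $2n^24^{-n}$ for odd $n$.

Our second result answers the question of Janzer and Yip for non-constant $p$. Here $\Phi$ is the standard normal distribution function, and the formulas are read as limits when $x=\pm\infty$.

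\begin{theorem}\label{thm:threshold}
Let $p=p(n)$ and $x\in[-\infty,\infty]$.
\begin{itemize}
\item[(a)] If $p\le1/2$, $n^2p\to\infty$ and $2np-\log n-\log\log n\to x$, then
\[\PP[G(n,p)\text{ is even-degenerate}]\to\bigl(1+e^{-x}/8\bigr)\exp\bigl(-e^{-x}/4\bigr).\]
\item[(b)] If $p\ge1/2$ and $\sqrt n\,(n(1-p)-1)\to x$, then
\[\PP[G(n,p)\text{ is even-degenerate}]\to\Phi\bigl(x/\sqrt2\bigr).\]
\end{itemize}
\end{theorem}

As a consequence, the threshold for even-decomposability is $1-(1+o(1))/n$; see Remark~\ref{rem:decomp}. We do not determine how fast the failure probability decays when $p\to1$.

\medskip
\paragraph{\textbf{Paper Organization}}
Section~\ref{sec:strategy} outlines the argument and states the deterministic theorem behind it. Section~\ref{sec:prelim} collects basic lemmas, and Section~\ref{sec:layer} proves the deterministic theorem. Section~\ref{sec:contraction} develops a contraction procedure for densities close to $0$ or $1$. Theorems~\ref{thm:main} and~\ref{thm:threshold} are proved in Sections~\ref{sec:main} and~\ref{sec:threshold}.

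\medskip
\noindent\textbf{Notations}.
Throughout, $q=1-p$, logarithms are natural, and $\equiv$ denotes congruence modulo $2$. We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of adjacent pairs in $X\times Y$, with $e(v,Y)=e(\{v\},Y)$. The neighborhood of $v$ is $N(v)$. For disjoint sets $S,T$, the set $N(S,T)$ consists of the vertices outside $S\cup T$ that are adjacent to all of $S$ and to none of $T$. We assume that $n$ is large whenever needed.

\section{Proof strategy}\label{sec:strategy}

The proofs in \cite{JY,CDX} expose the graph while deleting vertices, and so they must keep track of the randomness that is left. We instead do the deleting in a fixed pseudorandom graph. It helps to allow arbitrary prescribed parities.

\begin{definition}[$t$-ordering]
A \emph{target} on a graph $G$ is a function $t\colon V(G)\to\FF_2$. A \emph{$t$-ordering} is an ordering of $V(G)$ in which the number of later neighbors of each vertex $v$ has parity $t(v)$. The target is \emph{admissible} if $\sum_vt(v)\equiv e(G)$.
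\end{definition}

\begin{definition}[Typical graph]
An $n$-vertex graph is \emph{$(\pi,\eta,r)$-typical} if $|N(S,T)|=(\pi^{|S|}(1-\pi)^{|T|}\pm\eta)n$ for all disjoint vertex sets $S,T$ with $|S|+|T|\le r$.
\end{definition}

\begin{theorem}\label{thm:typical}
For every $\pi\in(0,1)$ there are $\eta>0$ and $r,n_0\in\mathbb N$ with the following property. Let $G$ be a $(\pi,\eta,r)$-typical graph on $n\ge n_0$ vertices, and let $t$ be an admissible target. If there are distinct vertices $u,z$ with $t(u)\equiv\deg(u)$ and $t(z)=0$, then $G$ has a $t$-ordering.
\end{theorem}

The hypotheses on $t$ are necessary, since some vertex comes first and another comes last. In the language of acyclic orientations, they are the conditions studied by Gravier, Petiteau and Sivignon \cite{GPS}, who proved them sufficient for cylinders and for tori with both sides at least $4$.

\subsection{Layered removal}
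As in \cite{CDX}, we delete a vertex of the wrong parity by first deleting one of its neighbors. We organize these moves by iterative absorption, a method from design theory (see \cite{BGKLMO}). The graph is split into layers of geometrically decreasing size. Each layer is cleared at the cost of a small part of the next, and a bounded absorber deals with the last layer. Absorbing gadgets of a different kind were used for even-decomposability in \cite{JY}.

For constant $p$, the graph $G(n,p)$ becomes typical after discarding boundedly many vertices, except with probability $e^{-Kn}$ for any $K$ we like. Theorem~\ref{thm:main} then comes down to handling these few vertices.

\subsection{Contraction}
Call a nonempty graph \emph{flexible} if it has a $t$-ordering for every admissible $t$, and call a vertex set flexible if it induces such a graph. These are the \emph{dual-critical} graphs, a notion of Frank based on work of Szegedy and Szegedy; see Kir\'aly and Kisfaludi-Bak \cite[Section 2]{KK}. A flexible set can be contracted to a single vertex, with edges counted modulo $2$. Contraction pushes edge probabilities towards $1/2$. When $p$ is close to $0$ or $1$, we therefore partition the graph into flexible sets and keep contracting until Theorem~\ref{thm:typical} applies with $\pi=1/2$.

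\section{Preliminaries}\label{sec:prelim}

The \emph{quotient} of $G$ by a vertex partition is the graph on the parts in which distinct parts $X,Y$ are adjacent when $e(X,Y)$ is odd. The next lemma extends the argument given in \cite[Section 2]{KK} for two parts.

\begin{lemma}\label{lem:contract}
Let $Q$ be the quotient of $G$ by a partition into flexible sets.
\begin{itemize}
\item[(a)] Let $t$ be admissible for $G$, and put $t^*(X)=e(X)+\sum_{v\in X}t(v)$. Then $t^*$ is admissible for $Q$, and if $Q$ has a $t^*$-ordering, then $G$ has a $t$-ordering.
\item[(b)] If $Q$ is flexible, then so is $G$. In particular, the union of two disjoint flexible sets joined by an odd number of edges is flexible, and trees are flexible.
\end{itemize}
Moreover, every flexible set $X$ has $e(X)\equiv|X|-1$.
\end{lemma}

\begin{proof}
Admissibility follows from $e(G)\equiv e(Q)+\sum_Xe(X)$. Arrange the parts in a $t^*$-ordering, and let $f(v)$ count the neighbors of $v$ in later parts. For each part $X$ we have $\sum_{v\in X}f(v)\equiv t^*(X)$, so $t+f$ is admissible for $G[X]$. Ordering each part by a $(t+f)$-ordering proves (a). Part (b) follows, because $K_1$ and $K_2$ are flexible. Finally, no ordering realizes the constant target $1$, so this target is not admissible for a flexible graph.
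\end{proof}

\begin{lemma}\label{lem:end}
Let $Z\subsetneq V(G)$ satisfy $e(Z)\equiv e(G)$, and suppose that $G[Z]$ is even-degenerate. Then $t_Z(v)=e(v,Z)$ is an admissible target on $G-Z$. If $G-Z$ has a $t_Z$-ordering, then $G$ is even-degenerate.
\end{lemma}

\begin{proof}
The values of $t_Z$ sum to $e(G)-e(Z)-e(G-Z)\equiv e(G-Z)$. Follow a $t_Z$-ordering by an ordering witnessing that $G[Z]$ is even-degenerate.
\end{proof}

We next record two facts about $G(n,p)$. Let $\Upsilon$ be its number of isolated edges, and put
\[\lambda=\EE\Upsilon=\binom n2pq^{2n-4}.\]

\begin{lemma}\label{lem:counts}
Let $G\sim G(n,p)$.
\begin{itemize}
\item[(a)] If $p\to\pi\in(0,1)$, then the vector of degree parities equals any given vector of even weight with probability $(1+o(1))2^{1-n}$, uniformly in the vector.
\item[(b)] If $n^2pq\to\infty$, then for fixed $j\ge1$ and $i\in\{0,1\}$,
\[\EE\bigl[\Upsilon(\Upsilon-1)\cdots(\Upsilon-j+1)\mathbf 1_{e(G)\equiv i}\bigr]=(\tfrac12+o(1))\lambda^jq^{-2j(j-1)}.\]
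\end{itemize}
\end{lemma}

\begin{proof}
By Fourier inversion, the parity vector equals $y$ with probability
\[2^{-n}\sum_{S\subseteq V(G)}(-1)^{\sum_{v\in S}y_v}(1-2p)^{|S|(n-|S|)}.\]
The sets $\varnothing$ and $V(G)$ contribute $2$ to the sum. The others contribute at most $2((1+|1-2p|^{n/2})^n-1)=o(1)$ in absolute value. For (b), any $j$ disjoint pairs are all isolated edges with probability $p^jq^{2jn-2j^2-2j}$. Given this, the number of other edges is even with probability $1/2+o(1)$.
\end{proof}

\begin{definition}[$\rho$-noisy]
A $\{0,1\}$-valued random variable is \emph{$\rho$-noisy} if it takes each value with probability at least $\rho$.
\end{definition}

The quantity $\EE(-1)^Y$ is multiplicative over independent summands. Hence a sum modulo $2$ of independent variables, at least $s$ of which are $\rho$-noisy, is
\begin{equation}\label{eq:noise}
\tfrac12\bigl(1-(1-2\rho)^s\bigr)\text{-noisy}.
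\end{equation}

We use the standard sprinkling method in the following form.

\begin{definition}[Probe]
Suppose that $Y\in\{0,1\}$ equals $1$ with probability $y\ge\sigma$, given the information revealed so far. To \emph{probe $Y$ at rate $\sigma$} is to take an independent Bernoulli variable $\xi$ of mean $\sigma/y$ and reveal only $\xi Y$. The probe \emph{succeeds} if $\xi Y=1$.
\end{definition}

A probe succeeds with probability exactly $\sigma$, and then $Y=1$. After a failed probe, the conditional probability that $Y=1$ is $(y-\sigma)/(1-\sigma)\in[y-\sigma,y]$. If $Y$ belongs to a conditionally independent family, then the family stays conditionally independent and its other members keep their laws.

\section{Layered removal}\label{sec:layer}

In this section we prove Theorem~\ref{thm:typical}. Given a target $t$, call a remaining vertex $v$ \emph{ready} if its current degree has parity $t(v)$. To \emph{remove} a vertex means to delete it while it is ready. A removal switches the readiness of precisely the neighbors of the removed vertex. It also preserves admissibility of the target on the remaining graph.

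\subsection{Removing a prescribed vertex}

\begin{lemma}\label{lem:one}
Let $v$ be a remaining vertex and let $W\not\ni v$ be a nonempty set of remaining vertices. Suppose that for all distinct $x,y\in W\cup\{v\}$, each of $N(x)\cap N(y)$ and $N(x)\setminus N(y)$ contains at least $10$ vertices of $W$. If some vertex of $W\cup\{v\}$ is ready, then we can remove $v$ and at most three vertices of $W$ so that a ready vertex remains in $W$.
\end{lemma}

\begin{proof}
We consider three cases. Each case either finishes or passes to an earlier one after a single removal, so the bound $10$ leaves enough vertices throughout.

\emph{Case 1: $v$ is not ready and has two ready neighbors $w,w'\in W$.} We may remove $w$ and then $v$, or $w'$ and then $v$. A remaining vertex of $W\setminus\{w'\}$ that is adjacent to $w$ but not to $w'$ is ready after one of these two choices.

\emph{Case 2: $v$ is ready.} If removing $v$ leaves a ready vertex in $W$, we are done. Otherwise the ready vertices of $W$ are exactly the neighbors of $v$. Remove one such neighbor $w$ instead. Now $v$ is not ready, while the remaining vertices of $W$ in $N(v)\setminus N(w)$ are. This is Case 1.

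\emph{Case 3: $v$ is not ready and has at most one ready neighbor in $W$.} Remove a ready vertex $w\in W$. If $w$ is adjacent to $v$, we are in Case 2. Otherwise all but at most one of the common neighbors of $v$ and $w$ in $W$ have become ready, and we are in Case 1.
\end{proof}

\subsection{The layers and the absorber}
Put
\[\delta=\min\{\pi,1-\pi\},\qquad\gamma=\delta^2/100,\qquad\theta=\delta\gamma/2,\qquad\beta=\theta^4/64.\]
Let $m$ be large in terms of $\beta$, set $r=(m+2)^2$ and $\eta=\min\{\beta/4,\delta^r/2\}$, and let $n_0$ be large. Let $G,t,u,z$ be as in Theorem~\ref{thm:typical}.

Take the largest $\ell$ with $m(2^{\ell+1}-1)\le n-1$. We partition $V(G)\setminus\{z\}$ into layers $U_0,\dots,U_\ell$ with $|U_j|=2^jm$ for $j<\ell$. Then $2^\ell m\le|U_\ell|<3\cdot2^\ell m$, so $|U_j|\le6|U_{j-1}|$ for $1\le j\le\ell$. Put $U_{\ell+1}=\varnothing$.

\begin{claim}
The layers can be chosen so that the following hold.
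\begin{itemize}
\item[(L1)] For $0\le j\le\ell$ and distinct $x,y\in U_j\cup U_{j+1}\cup\{z\}$,
\[e(x,U_j)=(\pi\pm\beta)|U_j|,\qquad|N(x)\cap N(y)\cap U_j|=(\pi^2\pm\beta)|U_j|.\]
\item[(L2)] Every set $N(S,T)$ with $|S|+|T|\le r$ meets $U_\ell\setminus\{u\}$.
\item[(L3)] $u\in U_\ell$.
\end{itemize}
\end{claim}

\begin{proof}
Fill the positions in the layers by a uniformly random bijection. Given the vertices in at most two specified positions, the other positions of $U_j$ hold a uniform sample without replacement. By typicality and Hoeffding's inequality, (L1) fails with probability at most $\sum_jO(|U_j|^2)e^{-\Omega(\beta^2|U_j|)}$. This is below $1/4$ when $m$ is large. Each $N(S,T)$ has at least $\delta^rn/2$ vertices, so (L2) fails with probability $o(1)$. Finally, (L3) holds with probability at least $1/2$.
\end{proof}

We need two consequences of (L1). First, since $(\delta^2-2\beta-20\gamma)m\ge10$,
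\begin{equation}\label{eq:helpers}
\begin{gathered}
\text{the neighborhood hypothesis of Lemma~\ref{lem:one} holds whenever}\\
W\subseteq U_j,\quad|U_j\setminus W|\le20\gamma|U_j|,\quad v\in U_{j+1}\cup\{z\}.
\end{gathered}
\end{equation}
The second is the usual passage from codegrees to discrepancy \cite{CGW}. Let $M=|U_j|$ and $X,Y\subseteq U_j$. Expanding the square and using (L1) gives
\[\sum_{y\in U_j}(e(y,X)-\pi|X|)^2\le3\beta M^3+M^2\le4\beta M^3.\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:disc}
\bigl|e(X,Y)-\pi|X||Y|\bigr|\le2\sqrt\beta M^2=\theta^2M^2/4.
\end{equation}

Now let $D=U_0\cup\{z\}$ and pick $a\in U_\ell\setminus\{u\}$. For each pair $\{x,y\}\subseteq D$ in turn, use (L2) to pick a new vertex $a_{xy}\in U_\ell\setminus\{u\}$ whose neighbors among $D$ and the vertices already picked are exactly $x,y,a$. Let $A$ consist of $a$ and all the $a_{xy}$. Then $G[A]$ is a star.

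\begin{claim}\label{claim:absorb}
If $L\subseteq D$ and $e(A\cup L)+|A\cup L|$ is odd, then $A\cup L$ is flexible.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:contract}(b), it suffices to reduce $G[A\cup L]$ to a star by deleting vertices of odd degree. Such deletions preserve the parity of the number of edges plus vertices.

Suppose that two vertices $x,y\in L$ remain. If $x$ has odd degree, delete it. Otherwise delete $a_{xy}$, which has degree $3$, and then delete $x$. The vertex $a_{xy}$ is still present, because it is only ever deleted together with $x$ or $y$. When a single vertex $x\in L$ remains, the other vertices form a star. The number of edges plus vertices is then odd both with and without $x$. Hence $x$ has odd degree and can be deleted.
\end{proof}

\subsection{Clearing the layers}
We say that the process is at \emph{stage $j$} if the remaining set is
\[A\cup\{z\}\cup U_0\cup\dots\cup U_{j-1}\cup L,\]
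where $L\subseteq U_j\setminus A$ contains a ready vertex and $|U_j\setminus L|\le20\gamma|U_j|$. We begin at stage $\ell$, since $u$ is ready and $|A|\le r$.

\begin{claim}\label{claim:down}
From stage $j\ge1$ we can reach stage $j-1$ by removals.
\end{claim}

\begin{proof}
Let $M=|U_j|$, and let $L$ always denote the remaining part of $U_j\setminus A$. A ready vertex $w\in L$ has at least $(\delta-\beta-20\gamma)M\ge\delta M/2$ neighbors in $L$. Each of them is ready either before or after the removal of $w$. Removing $w$ if necessary, we may assume that $L$ has at least $\delta M/4\ge\theta M$ ready vertices.

Suppose that $|L|>\gamma M$. Let $S$ be the set of ready vertices in $L$, and let $T=L\setminus S$. Removing $v\in S$ leaves $|S|-1-e(v,S)+e(v,T)$ ready vertices in $L$. By \eqref{eq:disc} and $|S|\ge\theta M$, the average of this number over $v\in S$ is at least
\[(1-\pi)|S|+\pi|T|-1-\theta M/2\ge\delta\gamma M-1-\theta M/2\ge\theta M.\]
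We can therefore remove vertices of $L$, keeping at least $\theta M$ of them ready, until $|L|\le\gamma M$.

Now apply Lemma~\ref{lem:one} to the vertices of $L$ one at a time, starting with a ready one and taking $W$ to be the remaining part of $U_{j-1}$. In total we remove at most $3\gamma M\le18\gamma|U_{j-1}|$ vertices of $U_{j-1}$, so \eqref{eq:helpers} applies throughout. Each application leaves a ready vertex in $U_{j-1}$. This permits the next application, and after the last one we are at stage $j-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Claim~\ref{claim:down} we reach stage $0$. Apply Lemma~\ref{lem:one} with $v=z$ and $W=L$. Since $t(z)=0$, the vertex $z$ has even degree when it is removed. Its removal thus changes the parity of the number of edges plus vertices. By Claim~\ref{claim:absorb}, the remaining graph is flexible either just before or just after this removal. The target is still admissible at that moment, so the removals made up to then extend to a $t$-ordering.
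\end{proof}

\section{Contracting a noisy partition}\label{sec:contraction}

The following proposition is our tool for both $p\to0$ and $p\to1$.

\begin{proposition}\label{prop:noisy}
There are absolute constants $c,C>0$ with the following property. Let $G$ be a random graph with independent edges of arbitrary probabilities, and fix a partition $V(G)=Z\sqcup X_1\sqcup\dots\sqcup X_N$ with $N\ge2$. Suppose that
\begin{itemize}
\item[(i)] with probability one, $G[Z]$ is even-degenerate and every $X_i$ is flexible;
\item[(ii)] the parity of the number of edges between any two of the $N+1$ parts is $\rho$-noisy, where $\rho N\ge C\log N$.
\end{itemize}
Then $\PP[e(G)\equiv e(Z)\text{ and $G$ is not even-degenerate}]\le e^{-c\rho N}$.
\end{proposition}

\begin{proof}
Take $\eta,r$ from Theorem~\ref{thm:typical} for $\pi=1/2$, and put $\kappa=\min\{1/100,\eta/r\}$. Define
\[\rho_0=\rho,\qquad1-2\rho_{j+1}=\bigl(1-2(1-\kappa)\rho_j\bigr)^4.\]
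If $\rho_j\le1/20$, then $\rho_{j+1}\ge3\rho_j$. If $b=1-2\rho_j$ lies in $[\kappa,0.9]$, then $1-2\rho_{j+1}\le(b+\kappa)^4\le0.9b$. So there is a first $J$ with $1-2\rho_J\le\kappa$, and only boundedly many steps are of the second kind. Hence, for an absolute constant $c_1>0$,
\begin{equation}\label{eq:growth}
\rho_j\ge c_13^j\rho\qquad(0\le j\le J).
\end{equation}

We coarsen the partition of $G-Z$ in $J$ rounds. After $j$ rounds there will be $N_j$ flexible parts, each a union of at most $3^j$ original parts. Given the history, the edge indicators of the quotient will be independent and $\rho_j$-noisy. By \eqref{eq:growth}, this implies $N_j\ge\rho_jN_j\ge c_1\rho N$, which is large if $C$ is large.

In the next round we probe edges of the current quotient at rate $\sigma=\kappa\rho_j$. There are two phases.
\begin{enumerate}
\item While more than $N_j/5$ parts are unmatched, choose one and probe its pairs with the other unmatched parts until a probe succeeds. Match the two parts. At the end, merge every matched pair into a \emph{double part}. This gives at least $2N_j/5$ double parts.
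\item Work in the new quotient. For each unmatched part in turn, probe its pairs with the double parts not yet claimed until a probe succeeds, and claim that double part. At the end, merge each unmatched part with the double part it claimed.
\end{enumerate}
Every search has at least $N_j/6$ candidates. So the probability that some search in this round finds nothing is at most $N_je^{-\sigma N_j/6}\le Ne^{-\kappa c_1\rho N/6}$.

The new parts are flexible by Lemma~\ref{lem:contract}(b). No variable is probed twice within a phase, so the variables between different parts after the first phase are $(1-\kappa)\rho_j$-noisy, and the probes of the second phase are allowed. The variable between two double parts is a sum of four independent $(1-\kappa)\rho_j$-noisy variables, and it is not probed in the second phase. Every new part contains a double part. By \eqref{eq:noise}, the edge indicators of the new quotient are $\rho_{j+1}$-noisy. They are independent, being sums over disjoint sets of independent variables.

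Suppose that all rounds succeed, and condition on their history. The final quotient $Q$ has independent edges with probabilities $1/2\pm\kappa/2$. Any adjacency pattern of a vertex to $s\le r$ others therefore has probability $2^{-s}\pm\eta/2$. By Hoeffding's inequality, $Q$ is $(1/2,\eta,r)$-typical except with probability $e^{-\Omega(N_J)}$.

Apply Lemma~\ref{lem:contract}(a) to the target $t_Z$ of Lemma~\ref{lem:end}. The resulting target on $Q$ is
\[t^*(Y)=e(Y,Z)+|Y|-1.\]
No pair meeting $Z$ has been examined, so these values are independent of each other and of $Q$. If $Y$ consists of $w(Y)$ original parts, then $\rho w(Y)\le\rho3^J\le1/c_1$. By \eqref{eq:noise}, $t^*(Y)$ is $c_2\rho w(Y)$-noisy for an absolute constant $c_2>0$.

Since $w(Y)\le N/3$ when $C$ is large, we can split the final parts into two classes, each of total weight at least $N/3$. With probability at least $1-2e^{-c_2\rho N/3}$, the first class has a part with $t^*(Y)=0$ and the second has a part with $t^*(Y)\equiv\deg_Q(Y)$.

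If all these events hold and $e(G)\equiv e(Z)$, then $G$ is even-degenerate by Theorem~\ref{thm:typical} and Lemmas~\ref{lem:contract} and~\ref{lem:end}. The exceptional probabilities sum to $N^{O(1)}e^{-\Omega(\rho N)}$, which is at most $e^{-c\rho N}$ for suitable $c$ and $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Densities bounded away from zero}

\begin{proposition}\label{prop:constant}
Suppose that $p\to\pi\in(0,1)$. Outside an event of probability at most $e^{o(n)}(q^{3n}+q^{2n}2^{-n})$, the graph $G\sim G(n,p)$ is even-degenerate or satisfies exactly one of \textup{(O1)--(O3)}.
\end{proposition}

\begin{proof}
Take $\eta,r$ as in Section~\ref{sec:layer}. Then $r\ge12$, and each set $N(S,T)$ with $|S|+|T|\le r$ in a $(\pi,\eta,r)$-typical graph has linear size. Call a vertex \emph{low} if its degree in $G$ is at most $\sqrt n$. We first show that the following hold outside an event of the stated probability.
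\begin{itemize}
\item[(G1)] There is a set $B$ of $O(1)$ vertices such that $G-B$ is $(\pi,\eta/2,r)$-typical.
\item[(G2)] At most two vertices have degree at most $n^{2/3}$.
\item[(G3)] If at least two vertices are low, then more than $n^{2/3}$ vertices have even degree.
\end{itemize}

Call a set of at most $r$ vertices \emph{bad} if it has a partition $S\sqcup T$ for which $|N(S,T)|$ differs from $\pi^{|S|}(1-\pi)^{|T|}n$ by more than $\eta n/4$. For a fixed number $s$ of disjoint sets, the edges from the different sets to the complement of their union are independent. By Hoeffding's inequality, all $s$ sets are bad with probability at most $e^{-c'sn}$, where $c'>0$ does not depend on $s$. If $s$ is a large constant, the probability that $s$ disjoint bad sets exist is therefore $O(n^{rs})e^{-c'sn}\le q^{3n}$. Otherwise, the union $B$ of a maximal family of disjoint bad sets satisfies (G1).

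For fixed $j$, the probability that some $j$ vertices all have degree at most $n^{2/3}$ is $e^{o(n)}q^{jn}$. This deals with (G2). For (G3), condition on the edges at two low vertices. Having at most $n^{2/3}$ even degrees confines the degree parity vector of the graph on the other $n-2$ vertices to $e^{o(n)}$ values. By Lemma~\ref{lem:counts}(a), (G3) fails with probability at most $e^{o(n)}q^{2n}2^{-n}$.

Assume (G1)--(G3). Then at most one obstruction occurs, since (O1) and (O2) exclude each other, and either of them together with (O3) violates (G3). Assume that none occurs. We show that $G$ is even-degenerate.

We use the target $0$, so that ready means of even degree. Let $W=V(G)\setminus B$. Every subset of $W$ of size $n-o(n)$ induces a $(\pi,\eta,r)$-typical graph. In particular, all low vertices lie in $B$.

\begin{claim}\label{claim:exception}
Let $W'\subseteq W$ be a set of $n-o(n)$ remaining vertices, one of which is ready. Let $v\notin W'$ be a remaining vertex with at least three neighbors in $W'$. Then we can remove $v$ and at most $12$ vertices of $W'$ so that a ready vertex remains in $W'$.
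\end{claim}

\begin{proof}
At most three applications of Lemma~\ref{lem:one} inside $W'$ give a sequence of removals $w_1,\dots,w_j$, with $j\le12$, that includes three neighbors of $v$. Along this sequence the readiness of $v$ changes at least three times. So there are $0\le i<i'\le j$ such that both $w_1,\dots,w_i,v$ and $w_1,\dots,w_{i'},v$ are valid sequences of removals. By typicality, some vertex of $W'\setminus\{w_1,\dots,w_j\}$ has $w_{i'}$ as its only neighbor among $w_1,\dots,w_j$. It is ready after one of the two sequences.
\end{proof}

\emph{Step 1: low vertices.} Using $O(1)$ removals, we arrange that some vertex that is not low is ready, and that the set $Z_0$ of remaining low vertices is either independent or an isolated edge of $G$.

Suppose that at most one vertex is low. There is nothing to do unless all vertices that are not low have odd degree. In that case, since (O1) and (O2) fail, there is a low vertex of positive even degree. Remove it; its neighbors become ready.

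Suppose that two vertices $v,v'$ are low. By (G3), the set $W'=W\setminus(N(v)\cup N(v'))$ contains a ready vertex. There is nothing to do unless $vv'$ is an edge that is not isolated. In that case, say $v$ has a neighbor $w\ne v'$. If $v$ is not ready, apply Claim~\ref{claim:exception} to $w$ and $W'$. This is allowed because $w$ has degree greater than $n^{2/3}$ by (G2), and it makes $v$ ready. Now remove $v$, which does not affect $W'$.

\emph{Step 2: the rest of $B$.} If no remaining vertex of $W$ is ready, remove a ready vertex of $B$ that is not low. It has remaining neighbors in $W$, and they become ready. Then use Claim~\ref{claim:exception} to remove, one at a time, all other vertices of $B$ that are not low. We are left with a graph $G'$ on $Z_0\cup W''$, where $W''\subseteq W$ has size $n-O(1)$ and contains a ready vertex $u$.

\emph{Step 3: completing the ordering.} If $e(Z_0)\equiv e(G)$, let $Z=Z_0$. Otherwise $Z_0$ is independent and $e(G)$ is odd, because (O3) fails. In that case let $Z=Z_0\cup\{x,y\}$, where $xy$ is an edge in $W''\setminus\{u\}$ whose ends have no neighbor in $Z_0$. In both cases $G[Z]$ has at most one edge, and $e(Z)\equiv e(G')$.

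The graph $G'-Z$ is $(\pi,\eta,r)$-typical, and $t_Z(u)\equiv\deg_{G'-Z}(u)$. By typicality and the degree bound on low vertices, it has a vertex $z\ne u$ with no neighbor in $Z$, so $t_Z(z)=0$. Theorem~\ref{thm:typical} and Lemma~\ref{lem:end} show that $G'$, and hence $G$, is even-degenerate.
\end{proof}

\subsection{Densities tending to zero}

\begin{proposition}\label{prop:sparse}
Suppose that $p\to0$ and $d=np\ge\frac13\log n$. Let $G^\circ$ be obtained from $G\sim G(n,p)$ by deleting the ends of all isolated edges. Then $G^\circ$ is even-degenerate with probability $1-O(ne^{-2.2d})$.
\end{proposition}

\begin{proof}
With $c,C$ as in Proposition~\ref{prop:noisy}, fix an integer $k\ge\max\{10,12C,12/c\}$, and put
\[a=\frac1{200(k+2)},\qquad\gamma=\frac a{20(k+3)^2}.\]

\emph{Step 1: cells.} While at least $\gamma n$ vertices are unused, start a path at an unused vertex. Extend it by probing, at rate $p/100$, the pairs from its current end to the unused vertices until a probe succeeds. Stop when the path has a prescribed number of vertices, or when all probes from its end fail. The vertex set of the path is a \emph{cell}, and we reveal all pairs inside it.

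A cell is a \emph{core} if it has the prescribed size and induces a path. The prescribed size switches between $k$ and $k+1$ each time a core is found. At the end, each unused vertex becomes a cell by itself. Let $R$ be the set of vertices outside the cores.

Given the past, a path fails to give a core with probability at most $ke^{-p(\gamma n-k)/100}+k^2p=o(1)$. The probability that this happens at least $\gamma n/(k+1)$ times is at most $2^n\,o(1)^{\gamma n/(k+1)}\le e^{-n}$. We may therefore assume that $|R|\le2\gamma n$. No pair was probed twice. So, given the history, the pairs joining different cells are independent, with edge probabilities in $[0.99p,p]$. Every cell is connected.

\emph{Step 2: two likely properties.} For any vertex $v$, let $\Gamma(v)$ be the set of cores $X\not\ni v$ with $e(v,X)$ odd. Call $v$ \emph{weak} if $|\Gamma(v)|\le d/100$.

\begin{claim}
With probability $1-O(ne^{-2.2d})$, the following hold.
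\begin{itemize}
\item[(S1)] No connected subgraph on at most $2k+6$ vertices contains three weak vertices.
\item[(S2)] For $1\le s\le an/20$, every set of $s$ vertices spans fewer than $asd$ edges.
\end{itemize}
\end{claim}

\begin{proof}
For (S1), condition on Step 1. A violation gives $j\le2k+6$ cells that are connected by $j-1$ edges and contain three weak vertices. There are $O(n^j)$ choices for these cells, pairs and vertices. The $j-1$ pairs are all edges with probability at most $p^{j-1}$.

Let $v$ be one of the three vertices, and let $\xi_v$ count the members of $\Gamma(v)$ other than the $j$ cells. Each other core $X$ lies in $\Gamma(v)$ independently, with probability at least $0.99p|X|q^k\ge0.98p|X|$. Hence $\EE\xi_v\ge0.95d$, and
\[\PP[\xi_v\le d/100]\le e^{0.05d}\,\EE e^{-5\xi_v}\le\exp\bigl(0.05d-0.95d(1-e^{-5})\bigr)\le e^{-0.8d}.\]
The three variables $\xi_v$ and the $j-1$ connecting edges depend on disjoint sets of pairs. So (S1) fails with probability $O(nd^{2k+5}e^{-2.4d})=O(ne^{-2.2d})$.

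For (S2) we use the unconditioned law of $G$. A violating set has $s\ge2ad$. By the Chernoff bound, one exists with probability at most
\[\sum_{2ad\le s\le an/20}\left[\frac{en}s\Bigl(\frac{es}{2an}\Bigr)^{ad}\right]^s\le\sum_{s\ge2ad}\left[\frac{e^2}{2a}e^{-2(ad-1)}\right]^s=e^{-\Omega(d^2)}.\qedhere\]
\end{proof}

\emph{Step 3: enlarging the cores.} We now run a procedure that uses only the pairs it reveals, and that aborts if an instruction cannot be followed. We check that it does not abort when (S1) and (S2) hold, but we do not condition on these two events. The cores are the initial parts. A vertex is added to a part only if it sends an odd number of edges to it, so all parts stay flexible.

Reveal all pairs meeting $R$. By (S1), the edges between weak vertices of $R$ form a matching; abort if they do not. Call such an edge \emph{troublesome} if it is not isolated in $G$. For each troublesome edge, name its ends $u,v$ so that $u$ has a neighbor $w\ne v$, and fix this $w$. Then proceed as follows.
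\begin{itemize}
\item If $\Gamma(u)\ne\varnothing$, choose a core in $\Gamma(u)$, call it \emph{special}, and add $u$ to it.
\item If $\Gamma(u)=\varnothing$ and $w$ lies in a core, call that core \emph{special} and dissolve it. That is, it is no longer a part, and we reveal all pairs meeting it.
\end{itemize}
By (S1), different troublesome edges have different vertices $w$ and different special cores. No vertex $w$ and no vertex of a special core is weak. Also, each $\Gamma(y)$ contains at most one special core. Indeed, two such cores, the vertex $y$ and three weak vertices would form a connected set of at most $2k+6$ vertices.

Let $S_0$ consist of the vertices of $R$ that are not weak, together with the vertices of the dissolved cores. There are at most $\gamma n$ troublesome edges, so $|S_0|\le(k+3)\gamma n$. We assign to each $y\in S_0$ its own non-special core in $\Gamma(y)$, using Hall's theorem. Each $y$ has at least $d/200$ choices. Suppose that some $S\subseteq S_0$ had fewer than $|S|$ choices in total. Then $S$ and these cores would form a set of at most $(k+2)|S|\le an/20$ vertices spanning at least $|S|d/200$ edges, contrary to (S2). Add each $y\in S_0$ to its assigned core.

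For a troublesome edge with $\Gamma(u)=\varnothing$, the vertex $w$ lies in $S_0$, so it now lies in a part $X\cup\{w\}$ with $X$ a core. As $e(u,X)$ is even and $uw$ is an edge, we can add $u$ to this part. Every troublesome edge now has an end in a part. Hence the vertices of $G^\circ$ outside the parts form an independent set.

As long as one of these vertices sends an odd number of edges to some part, add it to that part. The set $I$ of vertices left over is independent, and all of its vertices have even degree. They can be deleted first, so it suffices to show that $G'=G^\circ-I$ is even-degenerate.

\emph{Step 4: contraction.} Condition on everything revealed so far. The graph inside each part is known, and the pairs between different undissolved cores still have the law described in Step 1. By \eqref{eq:noise}, the parity between any two parts is $\rho$-noisy with $\rho=k^2p/2$.

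There were at least $n/(3k)$ cores of each of the sizes $k$ and $k+1$, and at most $(k+4)\gamma n$ cores were enlarged or dissolved. So there are $N+1$ parts with $N\ge n/(2k)$, including unchanged cores $Z_0,Z_1$ with $e(Z_i)\equiv i$. These two cores induce paths. Paths are even-degenerate, as one sees by repeatedly deleting the second vertex.

Since $\rho N\ge kd/4\ge C\log n$, we can apply Proposition~\ref{prop:noisy} to $G'$ once with $Z=Z_0$ and once with $Z=Z_1$. Thus $G'$ fails to be even-degenerate with conditional probability at most $2e^{-ckd/4}\le2e^{-3d}$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subsequences, we may assume that $p\to\pi\in[0,1-\eps]$. The hypotheses give $\lambda\le n^2pe^{-2np}q^{-4}\to0$. By Lemma~\ref{lem:counts}(b) with $j=1,2$,
\[\PP[\textup{(O3)}]=(\tfrac12+o(1))\lambda=(\tfrac14+o(1))n^2pq^{2n-4},\qquad\PP[\Upsilon\ge2]=o(\lambda).\]

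Suppose that $\pi>0$. By Lemma~\ref{lem:counts}(a), (O1) has probability $(1+o(1))2^{1-n}$ for even $n$, and (O2) has probability $(1+o(1))nq^{n-1}2^{2-n}$ for odd $n$. Each is impossible for the other parity of $n$. The expression in the theorem is at least $e^{-o(n)}(q^{2n}+q^n2^{-n})$. The exceptional probability in Proposition~\ref{prop:constant} is at most $e^{o(n)}q^n=o(1)$ times this, which proves both assertions.

Suppose that $\pi=0$. If $G^\circ$ is even-degenerate, then
\begin{equation}\label{eq:criterion}
G\text{ is even-degenerate}\iff\Upsilon=0,\text{ or }\Upsilon=1\text{ and $e(G)$ is odd}.
\end{equation}
By Proposition~\ref{prop:sparse}, the probability that $G$ is not even-degenerate and (O3) fails is at most $\PP[\Upsilon\ge2]+O(ne^{-2.2np})$. Since $\lambda=ne^{-(2+o(1))np}$, this is $o(\lambda)$. The terms $2^{1-n}$ and $nq^{n-1}2^{2-n}$ are also $o(\lambda)$, so both assertions follow.
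\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

\subsection{The sparse threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
The case $x=\infty$ follows from Theorem~\ref{thm:main}. Otherwise $d=np=O(\log n)$ and $\lambda=(\frac12+o(1))nde^{-2d}$.

If $x=-\infty$, then $\lambda\to\infty$. For $d\le1/2$ this follows from $n^2p\to\infty$, and for $d\ge1/2$ it follows because $de^{-2d}$ is decreasing. By Lemma~\ref{lem:counts}(b) and Chebyshev's inequality, $\Upsilon\ge2$ with high probability, and then $G$ is not even-degenerate.

If $x$ is finite, then $\lambda\to\mu=e^{-x}/4$. By Lemma~\ref{lem:counts}(b) and the method of moments, $\Upsilon$ converges in law to a Poisson variable of mean $\mu$, conditionally on either parity of $e(G)$. Proposition~\ref{prop:sparse} shows that \eqref{eq:criterion} holds with high probability. The limit is therefore $e^{-\mu}+\frac12\mu e^{-\mu}$.
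\end{proof}

\subsection{The dense threshold}
Let $H\sim G(n,q)$ be the complement of $G$. When $H$ is very sparse, our flexible sets come from the following observation.

\begin{lemma}\label{lem:forest}
Let $j\in\{1,3\}$, and suppose that $H[X]$ is a forest with $(|X|-j)/2$ edges. Then $G[X]$ is even-degenerate and $e(G[X])\equiv\binom j2$. If $j=1$, then $G[X]$ is also flexible.
\end{lemma}

\begin{proof}
The size $s=|X|$ is odd. If $s=j$, then $G[X]=K_j$ and the assertions hold. Otherwise the forest has both a leaf and an isolated vertex, and deleting the two preserves the hypothesis. If we delete the isolated vertex first, their degrees in $G[X]$ at the time of deletion are $s-1$ and $s-3$, which are even. If we delete the leaf first, both degrees are $s-2$, which is odd. Induction and Lemma~\ref{lem:contract}(b) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
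Suppose that $v_1,\dots,v_n$ witnesses that $G$ is even-degenerate. Whenever $i\le n-2$ and $n-i$ is odd, $v_i$ has a later neighbor in $H$. Thus $e(H)\ge n/2-2$. By the central limit theorem, the probability of this tends to $\Phi(x/\sqrt2)$.

It remains to prove the lower bound, for $x>-\infty$. By passing to subsequences, we may treat the ranges $q\ge(\log n)^2/n$ and $q\le(\log n)^2/n$ separately.

In the first range, apply Proposition~\ref{prop:noisy} twice, with $\rho=q/2$ and with singletons as the sets $X_i$. First let $Z$ be a single vertex. Then let $Z$ be an edge, which we find with high probability by probing the pairs at a fixed vertex at rate $q/2$ until one succeeds. These choices cover both parities of $e(G)$, so $G$ is even-degenerate with high probability.

Now let $q\le(\log n)^2/n$, and fix a real number $y<x$. Write $H=H_1\cup H_2$ with independent $H_i\sim G(n,q_i)$, where $q_2=n^{-1.52}$. Then $q_1\ge q-q_2\ge q_0:=(1+y/\sqrt n)/n$, so we may take $H_0\sim G(n,q_0)$ with $H_0\subseteq H_1$ in the standard coupling. With high probability all these graphs have maximum degree at most $\Delta=(\log n)^3$.

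Call a spanning forest of $H_1$ \emph{good} if each of its components is an induced tree of $H_1$ with at most $n^{0.36}$ vertices. Deleting edges from a good forest leaves a good forest.

\begin{claim}\label{claim:goodforest}
With high probability, $H_1$ has a good forest with at least $e(H_0)-n^{0.49}$ edges.
\end{claim}

\begin{proof}
The expected number of cycles in $H_0$ is at most
\[\sum_{i=3}^n\frac1i\exp\Bigl(\frac{i|y|}{\sqrt n}-\frac{i(i-1)}{2n}\Bigr)=O(\log n).\]
So with high probability we obtain a forest by deleting at most $(\log n)^2$ edges of $H_0$.

The size of the component of a given vertex in $H_0$ is dominated by the total progeny of a branching process with offspring law $\mathrm{Bin}(n,q_0)$. The offspring mean is $1+O(n^{-1/2})$, so the progeny is infinite with probability $O(n^{-1/2})$. By Dwass's formula \cite{Dwass}, it equals $i$ with probability $i^{-1}\PP[\mathrm{Bin}(in,q_0)=i-1]=O(i^{-3/2})$. Put $s=n^{0.35}$. The expected number of vertices in components of size at least $s$ is then $O(n/\sqrt s)$, so with high probability there are at most $n^{0.83}$ such vertices.

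From any tree of the forest with more than $n^{0.36}$ vertices, we can cut off a subtree with between $s$ and $\Delta s+1$ vertices by deleting one edge. To do so, root the tree and take a lowest vertex with at least $s$ descendants, counting itself. After at most $n^{0.83}/s=n^{0.48}$ cuts, all trees have at most $n^{0.36}$ vertices.

This forest depends only on $H_0$. The expected number of edges of $H_1\setminus H_0$ inside its components is at most $n^{1.36}q$. So with high probability, at most $n^{0.37}$ edges of $H_1$ lie inside a component without belonging to the forest. For each of them, delete a forest edge that separates its ends. The resulting forest is good.
\end{proof}

\begin{claim}\label{claim:pack}
Condition on any $H_1$ that has maximum degree at most $\Delta$ and a good forest with at least $n/2$ edges. Then $G$ is even-degenerate with probability $1-o(1)$, uniformly in $H_1$.
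\end{claim}

\begin{proof}
Fix $j\in\{1,3\}$. It suffices to show that with probability $o(1)$ we have $e(G)\equiv\binom j2$ while $G$ is not even-degenerate.

Choose $N=n^{0.45}+O(1)$ with $n-N-j$ even, and take a good forest with exactly $(n-N-j)/2$ edges. Let $T$ range over its components with at least two vertices. Counting vertices and edges shows that the forest has exactly $N+j+\sum_T(|T|-2)$ singleton components.

Add $|T|-2$ of these singletons to each $T$, so that no further edge of $H_1$ is spanned. This can be done greedily, since at least $N$ singletons are always available and at most $2\Delta n^{0.36}$ are forbidden. Call the resulting sets \emph{units}. Each unit has at most $2n^{0.36}$ vertices and induces in $H_1$ a forest with half as many edges as vertices.

From the $N+j$ singletons left, form a part $Z$ of $j$ vertices that is independent in $H_1$, and $N$ one-vertex parts $X_1,\dots,X_N$. Put $k=n^{0.55}/3$. Treat the $N+1$ parts in turn. While the current part has fewer than $k$ vertices, add to it an unassigned unit that sends no $H_1$-edge to it. Such a unit exists, because unassigned units always cover at least $n/2$ vertices, whereas the forbidden ones cover at most $2k\Delta n^{0.36}=o(n)$.

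Reveal $H_2$ inside all units and all parts. We have $n^{1.36}q_2=o(1)$ and $nkq_2\le n^{0.03}$. So with high probability $H_2$ has no edge inside a unit, no edge among the original $j$ vertices of $Z$, and at most $n^{0.04}$ edges inside parts. Take out of the parts every unit that meets one of these edges. Each part keeps at least $k-4n^{0.4}\ge k/2$ vertices and now spans no edge of $H_2$.

Reveal $H_2$ on all pairs meeting an unassigned unit. With high probability each such unit has at most $4\Delta n^{0.36}<N$ neighbors in $H$. We can therefore add these units, one at a time, to parts $X_i$ to which they send no edge of $H$.

Now $H[X_i]$ is a forest with $(|X_i|-1)/2$ edges, and $H[Z]$ is a forest with $(|Z|-j)/2$ edges. By Lemma~\ref{lem:forest}, each $G[X_i]$ is flexible, $G[Z]$ is even-degenerate, and $e(G[Z])\equiv\binom j2$.

Between any two parts, at least $(k/2)(k/2-\Delta)\ge k^2/5$ pairs lie outside $H_1$ and are unrevealed in $H_2$. Since $k^2q_2=o(1)$, it follows from \eqref{eq:noise} that the parity between the two parts is $\rho$-noisy with $\rho=k^2q_2/10$. As $\rho N=\Theta(n^{0.03})$, Proposition~\ref{prop:noisy} completes the proof of the claim.
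\end{proof}

By the central limit theorem, $e(H_0)\ge n/2+n^{0.49}$ with probability $\Phi(y/\sqrt2)+o(1)$. Claims~\ref{claim:goodforest} and~\ref{claim:pack} show that $G$ is even-degenerate with probability at least $\Phi(y/\sqrt2)-o(1)$. Letting $y$ increase to $x$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:decomp}
Every even-decomposable graph $G$ has $e(H)\ge\lfloor n/2\rfloor$. Indeed, deleting an independent set of size $s\ge2$ deletes at least $\binom s2\ge\lceil s/2\rceil$ edges of $H$, and deleting one even-degree vertex from a graph of even order deletes at least one. Hence, for fixed $\eps>0$, the graph $G(n,p)$ is with high probability not even-decomposable when $p\ge1-(1-\eps)/n$. When $1/2\le p\le1-(1+\eps)/n$, Theorem~\ref{thm:threshold}(b) shows that it is even-decomposable with high probability, given that $e(G)$ is even. This determines the constant in the threshold $1-\Theta(1/n)$ of \cite{JY}.
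\end{remark}

\begin{thebibliography}{9}

\bibitem{Alon} N.~Alon, \emph{Graph-codes}, European J. Combin. \textbf{116} (2024), 103880.

\bibitem{BGKLMO} B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms \textbf{57} (2020), 47--63.

\bibitem{CDX} T.-W.~Chao, D.~Dong and Z.~Xu, \emph{Even-degeneracy of a random graph}, arXiv:2506.01021.

\bibitem{CGW} F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{Dwass} M.~Dwass, \emph{The total progeny in a branching process and a related random walk}, J. Appl. Probab. \textbf{6} (1969), 682--686.

\bibitem{GPS} S.~Gravier, M.~Petiteau and I.~Sivignon, \emph{Some polynomial classes for the acyclic orientation with parity constraint problem}, arXiv:2603.09475.

\bibitem{JY} O.~Janzer and F.~Yip, \emph{The probability that a random graph is even-decomposable}, arXiv:2409.11152.

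\bibitem{KK} Z.~Kir\'aly and S.~Kisfaludi-Bak, \emph{Notes on dual-critical graphs}, arXiv:1410.1653.

\bibitem{Ver} L.~Versteegen, \emph{Upper bounds for linear graph codes}, Random Structures Algorithms \textbf{66} (2025).

\end{thebibliography}

\end{document}
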